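\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\e{\mathbb{E}}
\def\bY{\mathbf{Y}}
\def\mr{\mathcal{R}}
\def\mi{\mathcal{I}}
\def\mo{\mathcal{O}}
\def\my{\mathcal{Y}}
\def\Rin{\mathcal{R}_{\mathsf{in}}}
\def\Rout{\mathcal{R}_{\mathsf{out}}}

\begin{document}
\title{Coordination via a Relay: Improved Bounds and an Unbounded Multi-Letter Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two nodes that can talk only to a relay, over rate-limited links, must generate i.i.d.\ copies of a given pair of random variables. Haddadpour, Yassaee, Gohari and Aref gave an inner and an outer bound on the rate region of this problem. We strictly improve both. The new outer bound determines the whole region for every symmetric erasure source. For a doubly symmetric binary source with small correlation $\rho$, the new bounds show that a rate which the earlier inner bound keeps above a constant is in fact of order $\rho$. Thus the earlier inner bound loses an unbounded factor, and no fixed multi-letter extension of it is tight for all sources.
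\end{abstract}

\section{Introduction}
In strong coordination \cite{CPC}, the nodes of a network must produce actions whose joint law is close in total variation to a prescribed i.i.d.\ law. Two basic instances are Wyner's common information problem \cite{Wyner} and Cuff's channel synthesis problem \cite{Cuff}. Haddadpour, Yassaee, Gohari and Aref \cite{HYGA} introduced a model that interpolates between them. Two nodes $A_1$ and $A_2$ have no direct link and no common randomness. Each sends one message to a relay $A_0$, receives one message in return, and then outputs its actions.

The authors of \cite{HYGA} proved an inner and an outer bound. They showed that the two agree in several extreme cases, for example when the rates into the relay are both zero or both infinite. To our knowledge these are still the best bounds for the model, and it has not been known whether either is tight in general. Later work has treated neighboring models, such as line networks \cite{BK} and distributed synthesis, where algebraic codes help \cite{APP}. The closest is that of Kurri, Prabhakaran and Sarwate \cite{KPS}. There the relay sends one message to both nodes, and the inner bound has the same auxiliary variables as in \cite{HYGA}.

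We show that neither bound of \cite{HYGA} is tight. We give a larger inner bound and a smaller outer bound, both valid for all finite sources. The outer bound is exact for symmetric erasure sources. For the doubly symmetric binary source (DSBS) with correlation $\rho$, we consider the total rate of $A_2$ when the other rates are fixed. The inner bound of \cite{HYGA} requires it to be $\Omega(1)$, and its $m$-letter extension requires $\Omega(1/m)$. We prove that the true value is $\Theta(\rho)$. The same example shows that the inner bound of \cite{KPS} is not tight.

The gain comes from splitting a block of the common auxiliary variable into a coset of a repetition code and one further bit. Both nodes learn the coset, but only $A_1$ learns the bit. Node $A_2$ gets a quantized statistic of the bit, from which it can still sample its actions. This lowers the rate out of the relay, and the price is paid once per block instead of once per letter.

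Several ingredients have precedents. Revealing a coset of a repetition code is the device of Maurer's key agreement protocol \cite{Maurer}. Our quantizer is the channel upgrading operation of Tal and Vardy \cite{TV}, whose inverse-square loss was established in \cite{KT}. The first step of our outer bound is familiar from converses for multiple descriptions \cite{Ozarow}. Two-letter extensions are known to improve the Han--Kobayashi region \cite{NXY}, Marton's region \cite{HLL} and the Zhang--Berger region \cite{BCL}. Those separations rely on computation, and in the last two the reported gaps are of order $10^{-6}$ nats. The separation here is analytic and holds against every fixed number of letters. The region for a general source remains open.

Section II gives the definitions and recalls the known bounds. Section III states our results. The achievability proofs are in Section IV and the converses are in Section V.

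\section{Definitions}
\subsection{Notation}
Logarithms are natural and $h$ is the binary entropy function. The target pmf $q(y_1,y_2)$ has finite alphabets $\my_1,\my_2$, and $q^m$ is its $m$-fold product. We write $\bY=(Y_1,Y_2)$, $\bY_j=(Y_{1,j},Y_{2,j})$ and $\bY^m=(\bY_1,\dots,\bY_m)$. The chain $Y_1-V-U-Y_2$ means $p(y_1,y_2|u,v)=p(y_1|v)p(y_2|u)$. For $|t|\le1$ let
\[
\phi(t)=\ln 2-h\Big(\frac{1+t}{2}\Big)=\sum_{i\ge1}\frac{t^{2i}}{2i(2i-1)},\qquad\text{so that}\qquad \frac{t^2}{2}\le\phi(t)\le t^2\ln2 .
\]
If $X$ is uniform on $\{\pm1\}$, then $I(X;Z)=\e\,\phi(\e[X|Z])$ for every $Z$.

\subsection{Problem Statement}
The three nodes have independent private randomness $M_0,M_1,M_2$. In a code of blocklength $n$, node $A_k$, $k=1,2$, computes a backward message $B_k$ from $M_k$ and sends it to the relay. The relay computes forward messages $F_1,F_2$ from $(M_0,B_1,B_2)$ and sends $F_k$ to $A_k$. Node $A_k$ then computes $Y_k^n$ from $(M_k,B_k,F_k)$. The messages $B_k$ and $F_k$ take at most $e^{nR_{b_k}}$ and $e^{nR_{f_k}}$ values.

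\begin{definition}
The coordination rate region $\mr(q)$ is the closure of the set of tuples $(R_{f_1},R_{b_1},R_{f_2},R_{b_2})$ for which some sequence of codes has $\|p(\mathbf y^n)-q^n(\mathbf y^n)\|_1\to0$.
\end{definition}

All rate tuples are non-negative. We abbreviate
\[
T_1=R_{f_1}+R_{b_1},\qquad T_2=R_{f_2}+R_{b_2},\qquad R_f=R_{f_1}+R_{f_2}.
\]

\subsection{Known Bounds}
Let $\mi_1(q)$ be the closure of the set of tuples such that
\begin{equation}\label{eq:old}
\begin{split}
T_1&\ge I(\bY;WV),\\
T_2&\ge I(\bY;WU),\\
R_f&\ge I(U;V|W)+I(\bY;W),\\
T_1+T_2&\ge I(U;V|W)+I(\bY;W)+I(\bY;WUV)
\end{split}
\end{equation}
for some finite $W,U,V$ with $\bY\sim q$ and $Y_1-WV-WU-Y_2$. Let $\mo(q)$ be the closure of the set of tuples such that
\[
T_1\ge I(\bY;V),\qquad T_2\ge I(\bY;U),\qquad R_f\ge\max\{I(U;Y_1),I(V;Y_2)\}
\]
for some $U,V$, each taking at most $|\my_1||\my_2|+1$ values, with $\bY\sim q$, $Y_1-V-Y_2$ and $Y_1-U-Y_2$. Theorems 1 and 2 of \cite{HYGA} state that
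\[
\mi_1(q)\subseteq\mr(q)\subseteq\mo(q).
\]
The $m$-letter extension of the inner bound is $\mi_m(q)=\frac1m\mi_1(q^m)$. It also lies in $\mr(q)$. Indeed, a code for $q^m$ is a code for $q$ with $m$ times the blocklength, and other blocklengths are reached by discarding fewer than $m$ letters.

\section{Main Results}
\begin{theorem}[Inner bound]\label{th:in}
Let $X,W,U,V$ be finite random variables such that $X\in\{\pm1\}$, $\bY\sim q$ is independent of $X$, and $Y_1-XWV-XWU-Y_2$. Fix integers $m,L\ge1$. Let $(W_j,U_j,V_j,\bY_j)$, $j\in[1:m]$, be conditionally i.i.d.\ copies of $(W,U,V,\bY)$ given $X$, and put
\[
g=\frac1m\Big[I(X;\bY^m|W^m)-I(X;U^mY_2^m|W^m)-\sin^2\frac{\pi}{2L}\Big],\qquad
\kappa=\frac{\ln(L+1)}m .
\]
Let $\Rin(q)$ be the closure of the set of tuples that satisfy, for some such choice,
\begin{equation}\label{eq:in}
\begin{split}
T_1&\ge I(\bY;XWV),\\
T_2&\ge I(\bY;XWU)+\kappa,\\
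R_f&\ge I(U;V|XW)+I(\bY;XW)-g,\\
T_1+T_2&\ge I(U;V|XW)+I(\bY;XW)+I(\bY;XWUV)-g+\kappa .
\end{split}
\end{equation}
Then $\mi_1(q)\subseteq\Rin(q)\subseteq\mr(q)$.
\end{theorem}

\begin{theorem}[Outer bound]\label{th:out}
Let $\Rout(q)$ be the set of tuples such that
\begin{equation}\label{eq:out}
\begin{split}
T_1&\ge I(\bY;V),\\
T_2&\ge I(\bY;U),\\
R_f&\ge I(U;Y_1)+I(V;Y_2)-I(Y_1;Y_2)
\end{split}
\end{equation}
for some $U,V$, not necessarily finite, with $\bY\sim q$ and $Y_1-V-U-Y_2$. Then $\mr(q)\subseteq\Rout(q)\subseteq\mo(q)$. It suffices to let $V$ and $U$ take values in the probability simplices on $\my_1$ and $\my_2$.
\end{theorem}

We now compare the bounds on the DSBS $q_\rho$. Here $Y_1,Y_2$ are uniform on $\{\pm1\}$ and $\e[Y_1Y_2]=\rho$, so $I(Y_1;Y_2)=\phi(\rho)$. Wyner's common information \cite{Wyner} is
\[
C=2\phi(\sqrt\rho)-\phi(\rho).
\]
It is attained by a uniform sign $S$ with $Y_1-S-Y_2$ and $\e[Y_k|S]=\sqrt\rho\,S$. For $\rho\le1/2$ the series for $\phi$ gives
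\begin{equation}\label{eq:est}
\phi(\sqrt\rho)\le\frac\rho2+\frac{\rho^2}6,\qquad \rho-\rho^2\le C\le\rho,\qquad C+\phi(\sqrt\rho)\le\frac{3\rho}2 .
\end{equation}

\begin{theorem}[Binary source]\label{th:dsbs}
Let $q=q_\rho$, $0<\delta<1/2$ and $0<\rho\le\delta/4$. For a region $\mathcal S$, let $t(\mathcal S)$ be the infimum of $T_2$ over the tuples of $\mathcal S$ with
\[
R_{f_1}=0,\qquad R_{b_1}=C,\qquad R_{f_2}=(\tfrac12+\delta)\rho .
\]
Then
\begin{equation}\label{eq:true}
\frac{\rho}{5\delta}\le t(\Rout)\le t(\mr)\le t(\Rin)\le\frac{9\rho}{\delta}\ln\frac8\delta ,
\end{equation}
whereas
\begin{equation}\label{eq:loose}
t(\mo)\le\rho\qquad\text{and}\qquad t(\mi_m)\ge\frac{\frac12-\delta-\rho}{m}\quad\text{for every }m\ge1 .
\end{equation}
Moreover, for every $0<\rho\le1/100$ the tuple $(0,\,C,\,0.82\rho,\,16.3\rho)$ lies in $\Rin$ and not in $\mi_1$.
\end{theorem}

\begin{corollary}
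Both bounds of \cite{HYGA} are loose by unbounded factors. We have $t(\mr)/t(\mo)\ge1/(5\delta)$. For fixed $\delta$ and $m$, we have $t(\mi_m)/t(\mr)\to\infty$ as $\rho\to0$. In particular, there is no $m$ such that $\mi_m(q)=\mr(q)$ for all binary sources $q$.
\end{corollary}

For fixed $\delta$, reaching $T_2=O(\rho)$ within $\mi_m$ requires $m=\Omega(1/\rho)$, and our scheme uses $m\le\delta/(4\rho)$. So the number of letters is also of optimal order. The two ends of \eqref{eq:true} differ by a factor of order $\ln(8/\delta)$, which we have not removed.

\begin{corollary}\label{co:kps}
The inner bound of \cite[Theorem 1]{KPS} is strictly smaller than the rate region of that model for $q_\rho$ with $0<\rho\le10^{-3}$.
\end{corollary}

\begin{theorem}[Erasure source]\label{th:er}
Let $Y_1$ be uniform on $[1:d]$, $d\ge2$. Let $Y_2=Y_1$ with probability $\eta\in(0,1)$, independently of $Y_1$, and let $Y_2$ be the erasure symbol $*$ otherwise. Then $\mr=\Rout$, and this region consists of the tuples such that, for some $\eta\le\beta\le\alpha\le1$,
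\begin{equation}\label{eq:er}
\begin{split}
T_1&\ge \alpha\ln d+h(\eta)-\alpha h(\eta/\alpha),\\
T_2&\ge \beta\ln d+h(\eta)-\beta h(\eta/\beta),\\
R_f&\ge \beta\ln d+h(\eta)-\alpha h(\eta/\alpha).
\end{split}
\end{equation}
\end{theorem}

For $d=2$, the choice $\alpha=1$ gives the trade-off in Cuff's erasure example \cite{Cuff}.

\section{Achievability}
We obtain Theorem \ref{th:in} by choosing suitable auxiliary variables for $q^m$ in \eqref{eq:old}. We first give the quantization lemma that we need.

\subsection{Review of Channel Upgrading}
The following lemma is a version of the construction in \cite{TV,KT}, with a grid that gives an explicit constant.

\begin{lemma}\label{le:up}
Let $X,Z,Z'$ be finite random variables with $X\in\{\pm1\}$, and let $L\ge1$. There is a jointly distributed $K$, taking at most $L+1$ values, such that $X-ZK-Z'$ and
\[
H(X|ZK)\ge H(X|ZZ')-\sin^2\frac{\pi}{2L}.
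\]
\end{lemma}
\begin{IEEEproof}
Let $\Theta=\e[X|ZZ']$ and consider the grid $\{\sin(i\pi/L-\pi/2):0\le i\le L\}$. Draw $(Z,Z')$ first. Round $\Theta$ at random to one of the two ends $l\le\Theta\le r$ of a grid interval containing it, so that the result $K$ has $\e[K|ZZ']=\Theta$. Then draw $X$ with $\e[X|KZZ']=K$. This reproduces the law of $(X,Z,Z')$, and $X-ZK-Z'$ holds.

Write $l=\sin(\mu-\nu)$ and $r=\sin(\mu+\nu)$ with $\nu=\pi/(2L)$. Since $l+r=2\sin\mu\cos\nu$ and $lr=\sin^2\mu-\sin^2\nu$,
\[
(1-\Theta^2)\sin^2\nu-(\Theta-l)(r-\Theta)=(\Theta\cos\nu-\sin\mu)^2\ge0 .
\]
Also $\e[(K-\Theta)^2|ZZ']=(\Theta-l)(r-\Theta)$. Bounding relative entropy by the $\chi^2$ divergence gives
\[
H(X|ZZ')-H(X|ZK)=I(X;K|ZZ')\le\e\,\frac{(K-\Theta)^2}{1-\Theta^2}\le\sin^2\nu .
\]
When $|\Theta|=1$ we have $K=\Theta$, and the ratio is read as zero.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{th:in}}
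We construct auxiliary variables for $q^m$, bound their mutual informations, and then derive the two inclusions.

\emph{Part (1): The auxiliary variables.}
Since $\bY$ is independent of $X$, the block $\bY^m$ has law $q^m$ and is independent of $X$. Put $Z=(W^m,U^m)$. The Markov chain in the theorem gives $(V^m,Y_1^m)-XZ-Y_2^m$. Apply Lemma \ref{le:up} with $Z'=Y_2^m$, and take $K$ conditionally independent of $(V^m,Y_1^m)$ given $(X,Z,Y_2^m)$. The joint pmf then factors as
\begin{equation}\label{eq:fact}
p(z,k)\,p(y_2^m|z,k)\,p(x|z,k)\,p(v^m|x,z)\,p(y_1^m|x,w^m,v^m).
\end{equation}
Define
\[
\tilde W=W^m,\qquad \tilde V=(X,V^m),\qquad \tilde U=(U^m,K).
\]
By \eqref{eq:fact}, $Y_1^m-\tilde W\tilde V-\tilde W\tilde U-Y_2^m$ and $I(V^m;K|XZ)=0$.

\emph{Part (2): The mutual informations.}
The letters are i.i.d.\ given $X$, and $X$ is independent of $\bY^m$. Hence
\begin{equation}\label{eq:a}
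I(\bY^m;\tilde W\tilde V)=I(\bY^m;W^mV^m|X)=mI(\bY;XWV).
\end{equation}
The same argument, together with $H(K)\le m\kappa$, gives
\begin{equation}\label{eq:b}
\begin{split}
I(\bY^m;\tilde W\tilde U)&\le mI(\bY;XWU)+m\kappa,\\
I(\bY^m;\tilde W\tilde U\tilde V)&\le mI(\bY;XWUV)+m\kappa .
\end{split}
\end{equation}
By the chain rule,
\[
I(\bY^m;\tilde W)=mI(\bY;XW)-I(X;\bY^m|W^m).
\]
By Part (1) and Lemma \ref{le:up},
\begin{align*}
I(\tilde U;\tilde V|\tilde W)&=I(X;U^mK|W^m)+I(V^m;U^m|XW^m)\\
&\le I(X;U^mY_2^m|W^m)+\sin^2\frac\pi{2L}+mI(U;V|XW).
\end{align*}
Adding the last two relations, we get
\begin{equation}\label{eq:c}
I(\tilde U;\tilde V|\tilde W)+I(\bY^m;\tilde W)\le m\big[I(U;V|XW)+I(\bY;XW)-g\big].
\end{equation}

\emph{Part (3): The inclusions.}
By \eqref{eq:a}--\eqref{eq:c}, a tuple that satisfies \eqref{eq:in} lies in $\mi_m(q)\subseteq\mr(q)$. For the other inclusion take $X$ constant and $L=1$, and let $m\to\infty$. Then $g$ and $\kappa$ tend to zero and \eqref{eq:in} becomes \eqref{eq:old}. \hfill$\blacksquare$

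\subsection{The Binary Source}\label{se:bin}
Let $X$ and $W$ be independent uniform signs, generate $\bY$ from Wyner's variable $S=XW$, and let $U,V$ be constant. Then $X$ is independent of $\bY$ and $I(\bY;XW)=C$. Put $s=m\rho$.

Given $X$, the $2m$ variables $W_jY_{k,j}$ are independent with mean $\sqrt\rho\,X$ and variance $1-\rho$. Let $G$ be their sum. Since $X$ is independent of $W^m$, the Cauchy--Schwarz inequality gives
\[
I(X;\bY^m|W^m)\ge I(X;G)\ge\tfrac12\e\big[\e[X|G]^2\big]\ge\frac{(\e[XG])^2}{2\,\e[G^2]}=\frac{2m^2\rho}{4m^2\rho+2m(1-\rho)}\ge\frac{s}{1+2s}.
\]
On the other hand,
\[
I(X;Y_2^m|W^m)\le m\ln2-H(Y_2^m|XW^m)=m\phi(\sqrt\rho).
\]
With \eqref{eq:est} we obtain
\begin{equation}\label{eq:rates}
C-g\le\rho\Big[\frac12+\frac{2s}{1+2s}+\frac{\pi^2}{4L^2s}\Big],\qquad \kappa=\frac{\rho\ln(L+1)}{s}.
\end{equation}
Because $C\le\rho$, all four inequalities in \eqref{eq:in} hold whenever
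\[
T_1=C,\qquad C-g\le R_f\le\rho,\qquad T_2\ge\rho+\kappa .
\]

For \eqref{eq:true}, take $m=\lfloor\delta/(4\rho)\rfloor$ and $L=\lceil2\pi/\delta\rceil$. Then $\delta/8\le s\le\delta/4$ and $L+1\le8/\delta$. The last two terms in the bracket of \eqref{eq:rates} are each at most $\delta/2$, so
\begin{equation}\label{eq:choice}
C-g\le(\tfrac12+\delta)\rho,\qquad\kappa\le\frac{8\rho}\delta\ln\frac8\delta .
\end{equation}
This proves the upper bound in \eqref{eq:true}.

For $\rho\le1/100$, take $m=\lfloor1/(5\rho)\rfloor$ and $L=20$, so that $0.19\le s\le0.2$. Then \eqref{eq:rates} gives $C-g\le0.819\rho$ and $\rho+\kappa\le17.03\rho$. The tuple $(0,C,0.82\rho,16.3\rho)$ has $T_2=17.12\rho$, so it lies in $\Rin$.

To bound $t(\mo)$, take $U=V=S$ in the definition of $\mo$. The constraints become $T_1,T_2\ge C$ and $R_f\ge\phi(\sqrt\rho)$. By \eqref{eq:est} they hold with $T_2=\rho$, so $t(\mo)\le\rho$.

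\subsection{The Erasure Source}
Pass $Y_1$ through three independent erasure channels in series, with outputs $V$, $U$ and $Y_2$. Choose them so that these outputs are unerased with probabilities $\alpha$, $\beta$ and $\eta$. Let $W=\mathbf 1\{V=*\}$. Then $Y_1-WV-WU-Y_2$, $H(\bY)=\ln d+h(\eta)$, and
\begin{align*}
H(Y_1|WV)&=(1-\alpha)\ln d,& H(Y_2|WV)&=\alpha h(\eta/\alpha),\\
H(Y_1|WU)&=(1-\beta)\ln d,& H(Y_2|WU)&=\beta h(\eta/\beta).
\end{align*}
Since $V$ is a function of $(W,Y_1)$, we have $I(U;V|W\bY)=0$. Therefore
\begin{align*}
I(U;V|W)+I(\bY;W)&=I(\bY;WV)+I(\bY;WU)-I(\bY;WUV)\\
&=H(\bY)-H(Y_2|WV)-H(Y_1|WU).
\end{align*}
So the first three inequalities of \eqref{eq:old} are \eqref{eq:er}, and the fourth is the sum of the first two. Every tuple satisfying \eqref{eq:er} is thus in $\mr$.

\section{Converse}
\subsection{Proof of Theorem \ref{th:out}}
Take a sequence of codes whose total variation error vanishes, and let $N_k=(B_k,F_k)$. Given $(B_1,B_2)$, the variables $M_0,M_1,M_2$ are independent, and the law of $M_k$ depends only on $B_k$ for $k=1,2$. Hence $Y_1^n-N_1-N_2-Y_2^n$. Since $B_1$ and $B_2$ are independent,
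\begin{align*}
nR_f&\ge H(F_1)+H(F_2)+I(B_1;B_2)\\
&\ge I(N_1;N_2)\\
&\ge I(N_1;N_2)-I(N_1;N_2|\bY^n)\\
&=H(\bY^n)-H(\bY^n|N_1)-H(\bY^n|N_2)+H(\bY^n|N_1N_2).
\end{align*}
Also $nT_k\ge H(N_k)\ge H(\bY^n)-H(\bY^n|N_k)$.

Let $J$ be uniform on $[1:n]$ and independent of everything else. Set
\[
V=(N_1,\bY^{J-1},J),\qquad U=(N_2,\bY^{J-1},J),\qquad\bY=\bY_J .
\]
Given $(N_1,N_2)$, the sequences $Y_1^n$ and $Y_2^n$ are independent. They remain so after conditioning on their pasts, and so $Y_1-V-U-Y_2$. The chain rule gives
\[
H(\bY^n|N_1)=nH(\bY|V),\qquad H(\bY^n|N_2)=nH(\bY|U),\qquad H(\bY^n|N_1N_2)=nH(\bY|UV).
\]
The law of $\bY$ tends to $q$. By continuity of entropy in total variation, $H(\bY^n)=nH(\bY)+o(n)$. The Markov chain gives
\begin{align*}
H(\bY)-H(\bY|V)-H(\bY|U)+H(\bY|UV)&=H(\bY)-H(Y_2|V)-H(Y_1|U)\\
&=I(U;Y_1)+I(V;Y_2)-I(Y_1;Y_2).
\end{align*}
Thus \eqref{eq:out} holds up to $o(1)$ terms, for output laws that tend to $q$.

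To pass to the limit, replace $V$ and $U$ by the random pmfs $P_1=p_{Y_1|V}(\cdot|V)$ and $P_2=p_{Y_2|U}(\cdot|U)$. These are functions of $V$ and $U$, so the right sides of \eqref{eq:out} do not increase. They also satisfy
\begin{equation}\label{eq:can}
p(y_1,y_2|P_1,P_2)=P_1(y_1)P_2(y_2).
\end{equation}
The pair $(P_1,P_2)$ lies in a compact product of simplices, so its laws converge weakly along a subsequence. By \eqref{eq:can}, the laws of $(P_1,P_2,\bY)$ converge as well. The limit satisfies \eqref{eq:can} and has $\bY\sim q$. Mutual information is lower semicontinuous under weak convergence, and $I(Y_1;Y_2)$ is continuous because the alphabets are finite. Hence \eqref{eq:out} holds in the limit. The same argument shows that $\Rout$ is closed, and therefore $\mr\subseteq\Rout$.

Finally, $I(U;Y_1)$ and $I(V;Y_2)$ are both at least $I(Y_1;Y_2)$ by data processing. So \eqref{eq:out} implies the inequalities that define $\mo$. Those involve only the laws of $(V,\bY)$ and $(U,\bY)$. The support lemma \cite[Appendix C]{EK} reduces $V$ to $|\my_1||\my_2|+1$ values while preserving $q$, $H(\bY|V)$, $H(Y_2|V)$ and $Y_1-V-Y_2$, and likewise for $U$. Hence $\Rout\subseteq\mo$. \hfill$\blacksquare$

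\subsection{The Binary Source}
We start with a stability form of Wyner's formula for $C$.

\begin{lemma}\label{le:stab}
Let $\bY\sim q_\rho$ and $Y_1-Z-Y_2$. Put $\xi=\e[Y_1|Z]$ and $\xi'=\e[Y_2|Z]$. Then
\[
I(\bY;Z)\ge C+\tfrac1{12}\e\big[(\xi^2-\rho)^2+(\xi'^2-\rho)^2\big].
\]
\end{lemma}
\begin{IEEEproof}
Let $f(t)=\phi(\sqrt t)=t/2+t^2/12+\cdots$. Conditional independence gives
\[
I(\bY;Z)=\e f(\xi^2)+\e f(\xi'^2)-\phi(\rho).
\]
The function $f(t)-t^2/12$ is convex on $[0,1]$, so
\[
f(t)\ge f(\rho)+f'(\rho)(t-\rho)+(t-\rho)^2/12 .
\]
The linear terms contribute a non-negative amount, because $f'(\rho)>0$ and $\e[\xi^2+\xi'^2]\ge2\e[\xi\xi']=2\rho$.
\end{IEEEproof}

The next lemma holds for all auxiliary variables on $m$ letters, whatever their alphabets.

\begin{lemma}\label{le:m}
Every tuple in $\mi_m(q_\rho)$ has $T_1\ge C$ and satisfies, for every $\tau\ge\sqrt\rho$,
\begin{equation}\label{eq:m}
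R_f+m\tau^2T_2+\frac1\tau\sqrt{6T_1(T_1-C)}\ \ge\ \rho-\phi(\rho).
\end{equation}
\end{lemma}
\begin{IEEEproof}
By continuity we may assume that $\bY^m\sim q_\rho^m$, $Y_1^m-WV-WU-Y_2^m$, and
\begin{equation}\label{eq:three}
mT_1\ge I(\bY^m;WV),\qquad mT_2\ge I(\bY^m;WU),\qquad mR_f\ge I(U;V|W)+I(\bY^m;W).
\end{equation}
For $j\in[1:m]$ define
\begin{gather*}
\xi_j=\e[Y_{1,j}|WV],\qquad \xi'_j=\e[Y_{2,j}|WV],\qquad \zeta_j=\e[Y_{2,j}|WU],\\
a_j=\e[Y_{1,j}|W],\qquad b_j=\e[Y_{2,j}|W].
\end{gather*}
The Markov chain gives $\e[\xi_j\zeta_j]=\rho$ and $\e[\zeta_j|WV]=\xi'_j$.

Since the $\bY_j$ are independent, $I(\bY^m;Z)\ge\sum_jI(\bY_j;Z)$ for any $Z$. Lemma \ref{le:stab} and the bound $\phi(t)\ge t^2/2$ therefore give $T_1\ge C$ and
\begin{equation}\label{eq:mom}
\sum_j\e(\xi_j^2-\rho)^2\le12m(T_1-C),\qquad\sum_j\e\,\xi_j'^2\le2mT_1,\qquad\sum_j\e\,\zeta_j^2\le2mT_2 .
\end{equation}
Using also $H(\bY_j|W)\le H(Y_{1,j}|W)+H(Y_{2,j}|W)$, we get
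\begin{equation}\label{eq:W}
I(\bY^m;W)\ge\sum_j\big(\e\,\phi(a_j)+\e\,\phi(b_j)-\phi(\rho)\big)\ge\sum_j\e[a_jb_j]-m\phi(\rho).
\end{equation}

It remains to bound the correlation that $W$ does not explain. Let $\bar\xi_j$ be $\xi_j$ clipped to $[-\tau,\tau]$, and let $\Delta_j=\xi_j-\bar\xi_j$. Since $\tau^2\ge\rho$, we have $|\Delta_j|\le|\xi_j^2-\rho|/(2\tau)$. Now
\begin{equation}\label{eq:split}
m\rho-\sum_j\e[a_jb_j]=\sum_j\e[(\xi_j-a_j)\zeta_j]=\e\,\Gamma+\sum_j\e\big[(\Delta_j-\e[\Delta_j|W])\zeta_j\big],
\end{equation}
where $\Gamma=\sum_j(\bar\xi_j-\e[\bar\xi_j|W])\zeta_j$.

Fix $(w,u)$ and view $\Gamma$ as a function of $v$. Under $p(v|w)$ it has mean zero and lies in an interval of length $2\tau\sum_j|\zeta_j|$. By Hoeffding's lemma,
\[
\ln\sum_vp(v|w)e^{\Gamma}\le\frac{\tau^2}2\Big(\sum_j|\zeta_j|\Big)^2\le\frac{m\tau^2}2\sum_j\zeta_j^2 .
\]
The Donsker--Varadhan inequality bounds $\e[\Gamma|w,u]$ by this quantity plus $D(p_{V|w,u}\|p_{V|w})$. Averaging over $(w,u)$ and using \eqref{eq:mom}, we get
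\begin{equation}\label{eq:dv}
\e\,\Gamma\le I(U;V|W)+m^2\tau^2T_2 .
\end{equation}

In the last sum of \eqref{eq:split}, the factor $\Delta_j-\e[\Delta_j|W]$ is a function of $(W,V)$, so $\zeta_j$ can be replaced by $\xi'_j$. By Cauchy--Schwarz and \eqref{eq:mom}, that sum is at most
\begin{equation}\label{eq:tail}
\Big(\sum_j\e\,\Delta_j^2\Big)^{1/2}\Big(\sum_j\e\,\xi_j'^2\Big)^{1/2}\le\frac m\tau\sqrt{6T_1(T_1-C)} .
\end{equation}
Combining \eqref{eq:W}--\eqref{eq:tail} with the last inequality of \eqref{eq:three} and dividing by $m$ gives \eqref{eq:m}.
\end{IEEEproof}

We can now finish the proof of Theorem \ref{th:dsbs}. With $T_1=C$ and $\tau=\sqrt\rho$, inequality \eqref{eq:m} gives
\begin{equation}\label{eq:face}
R_f+m\rho\,T_2\ge\rho-\rho^2\ln2 .
\end{equation}
Setting $R_f=(\frac12+\delta)\rho$ yields the bound on $t(\mi_m)$ in \eqref{eq:loose}. For the tuple $(0,C,0.82\rho,16.3\rho)$ with $m=1$ and $\rho\le1/100$, the left side of \eqref{eq:face} is at most $0.9912\rho$ and the right side exceeds $0.993\rho$. So this tuple is not in $\mi_1$.

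For the lower bound in \eqref{eq:true}, let $U,V$ satisfy \eqref{eq:out} with $T_1=C$. Lemma \ref{le:stab} forces $\e[Y_2|V]^2=\rho$ almost surely, so $I(V;Y_2)=\phi(\sqrt\rho)\ge\rho/2$. Put $\zeta=\e[Y_2|U]$ and $\zeta'=\e[Y_1|U]$. Then $\e[\zeta\zeta']=\rho$ and $\e\,\zeta^2\le2T_2$, which gives
\[
I(U;Y_1)\ge\tfrac12\e\,\zeta'^2\ge\frac{\rho^2}{2\,\e\,\zeta^2}\ge\frac{\rho^2}{4T_2}.
\]
The last inequality of \eqref{eq:out} now implies
\[
(\tfrac12+\delta)\rho\ge\frac{\rho^2}{4T_2}+\frac\rho2-\rho^2 .
\]
Hence $T_2\ge\rho/(4(\delta+\rho))\ge\rho/(5\delta)$. The middle inequalities of \eqref{eq:true} follow from Theorems \ref{th:in} and \ref{th:out}. \hfill$\blacksquare$

\begin{remark}
The separation is not confined to the boundary $T_1=C$. Let $\rho\le1/(2500m)$. By \eqref{eq:choice} with $\delta=1/4$, the tuple with $R_{f_1}=0$, $R_{b_1}=C$, $R_{f_2}=3\rho/4$ and $T_2=125\rho$ is in $\Rin$. Multiply all its rates by $1+10^{-7}/m$ and take $\tau^2=1/(2500m)$. The left side of \eqref{eq:m} is then below $0.84\rho$, so the enlarged tuple is still outside $\mi_m$.
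\end{remark}

\subsection{Proof of Corollary \ref{co:kps}}
In the model of \cite{KPS}, the relay sends one message of rate $r_0$ to both nodes and shares randomness of rate $r_k$ with $A_k$. Theorem 1 of \cite{KPS} states that a non-negative triple is achievable if, for some $W,U,V$ as in \eqref{eq:old},
\begin{align*}
r_0+r_1&\ge I(\bY;WV),& r_0+r_2&\ge I(\bY;WU),\\
r_0&\ge I(U;V|W),& r_0+r_1+r_2&\ge I(U;V|W)+I(\bY;WUV),\\
2r_0&\ge I(U;V|W)+I(\bY;W),& 2r_0+r_1+r_2&\ge I(U;V|W)+I(\bY;W)+I(\bY;WUV).
\end{align*}
Apply it to $q_\rho^{2m}$, with $m$ and $L$ as in \eqref{eq:choice} for $\delta=1/4$. On the first $m$ letters use $(\tilde W,\tilde U,\tilde V)$ for the choice made in Section \ref{se:bin}. On the other $m$ letters use, independently, $W=S^m$ and constant $U,V$. By \eqref{eq:a}--\eqref{eq:c} and \eqref{eq:choice}, the values per letter satisfy
\begin{gather*}
I(\bY;WV)=C,\qquad I(\bY;WU)\le I(\bY;WUV)\le C+111\rho,\\
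I(U;V|W)\le3\rho/8,\qquad I(U;V|W)+I(\bY;W)\le7\rho/8 .
\end{gather*}
So $(r_0,r_1,r_2)=(7\rho/16,\ C-7\rho/16,\ 112\rho)$ is achievable.

The proof of Lemma \ref{le:m} uses only \eqref{eq:three}. Hence the closure of the single-letter region of \cite{KPS} obeys \eqref{eq:m} with $m=1$, $T_k=r_0+r_k$ and $R_f=2r_0$. For our triple $T_1=C$ and $T_2\le113\rho$, so \eqref{eq:face} would require $7/8+113\rho\ge1-\rho\ln2$. This fails for $\rho\le10^{-3}$. \hfill$\blacksquare$

\subsection{The Erasure Source}
Take a tuple in $\Rout$, with $(V,U)=(P_1,P_2)$ as in \eqref{eq:can}. Let $\mathcal V$ be the event that $P_1$ is a point mass, and let $\mathcal U$ be the event that $P_2(*)<1$. Let $\alpha$ and $\beta$ be their probabilities.

The product $P_1P_2$ is almost surely supported inside the support of $q$. So if $P_2(y)>0$ for some $y\ne*$, then $P_1$ is the point mass at $y$. Up to null sets,
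\[
\{Y_2\ne*\}\subseteq\mathcal U\subseteq\mathcal V,
\]
and hence $\eta\le\beta\le\alpha\le1$.

The event $\mathcal V$ is determined by $V$. On this event $V$ determines $Y_1$, so $Y_2$ is determined by $V$ and by whether $Y_2=*$. The conditional probability of no erasure there is $\eta/\alpha$. Outside $\mathcal V$ we have $Y_2=*$. Therefore
\[
H(Y_1|V)\le(1-\alpha)\ln d,\qquad H(Y_2|V)\le\alpha h(\eta/\alpha).
\]
The event $\mathcal U$ is determined by $U$, and on it $U$ determines $Y_1$. The same reasoning gives
\[
H(Y_1|U)\le(1-\beta)\ln d,\qquad H(Y_2|U)\le\beta h(\eta/\beta).
\]
The right sides of \eqref{eq:out} equal, in order,
\[
H(\bY)-H(Y_1|V)-H(Y_2|V),\qquad H(\bY)-H(Y_1|U)-H(Y_2|U),\qquad H(\bY)-H(Y_1|U)-H(Y_2|V).
\]
Substituting the four entropy bounds and $H(\bY)=\ln d+h(\eta)$ gives \eqref{eq:er}. Together with Section IV-D and Theorem \ref{th:out}, this proves Theorem \ref{th:er}. \hfill$\blacksquare$

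\end{document}
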